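\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SINR}{\mathrm{SINR}}

\begin{document}
\title{Universality of the Densification Plateau in Ultradense Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
AlAmmouri, Andrews, and Baccelli proved that the area spectral efficiency (ASE) of a downlink network with bounded path loss $L$ tends to an explicit constant at high base station (BS) density. They assume Poisson BS locations, a finite second negative moment of the interference, and receivers that treat interference as noise. We go beyond each assumption. First, the moment condition is unnecessary, and the Poisson assumption can be replaced by one condition on the number of BSs in a disk. Second, when the ASE is computed as the sum rate of the scheduled links, the same constant is the limit for \emph{every} stationary point process and every placement of the users in their cells, provided that $L$ is non-increasing and $L(r+r^{-3})/L(r)$ stays away from zero for large $r$. This condition is necessary and sufficient among log-convex and log-concave tails. For $L(r)=e^{-\alpha r^\beta}$, the plateau is universal exactly when $\beta\le4$. Third, we find the exact limit under joint decoding at a common rate, for every ergodic point process.
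\end{abstract}

\section{Introduction}
Adding base stations (BSs) to a cellular network creates more links and more interference. With a bounded path loss, the two effects eventually cancel in the Poisson model, and the area spectral efficiency (ASE) \cite{AG99} reaches a plateau. Real deployments are not Poisson: they repel, cluster, follow roads, and leave large areas empty. This paper asks whether the plateau depends on the geometry of the deployment, and whether decoding the interference removes it.

\subsection{Related Work}
Under the singular power law, the ASE of a Poisson network grows linearly with the density \cite{ABG11}. Sublinear growth, saturation, and collapse were later found for particular bounded models \cite{Liu16,NK17,AAB17}. Filo \emph{et al.} \cite{Filo17} obtained saturation for both Poisson and regular grid networks, under a power law with elevated antennas.

The closest work is that of AlAmmouri, Andrews, and Baccelli \cite{AAB19}. Their Theorem 1 states that, for a Poisson point process (PPP) and a bounded integrable path loss $L$, the average ASE converges to
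\begin{equation}\label{eq:C}
C=\frac{L_0}{2\pi\ln(2)\gamma},\qquad L_0=L(0),\quad\gamma=\int_0^\infty rL(r)\,dr,
\end{equation}
provided that the interference has a finite second negative moment at all large densities. The proof splits the PPP into independent copies of a sparser one. Their multi-antenna sequel \cite{AAB20} keeps the PPP, and its results on averages need a tail assumption that excludes, for example, path losses of bounded support. We know of no earlier result for general point processes.

The analysis in \cite{AAB19} follows a user at a fixed location. Mankar \emph{et al.} \cite{MPDH19} stress that the cell of such a user is biased towards large cells, so its rate differs from that of a typical scheduled link. We treat both notions.

The effect of joint decoding is left open in \cite{AAB19}. Baccelli, El Gamal, and Tse \cite{BET11} identified the optimal decoder for Gaussian point-to-point codes. They also studied Poisson networks with two power-law models when density and bandwidth grow together, which is the nearest precedent for our Theorem \ref{th:jd}.

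\subsection{Contributions}
Theorem \ref{th:fixed} proves the conclusion of \cite[Theorem 1]{AAB19} with no moment condition. It applies to a class of point processes that includes the PPP, lattices, determinantal processes, and Poisson cluster processes.

Theorem \ref{th:univ} is the main result. For the sum rate per unit area, it proves the limit \eqref{eq:C} for every stationary point process of finite intensity. No ergodicity, mixing, higher moment, or bound on the size of holes is assumed. Theorem \ref{th:sharp} shows that its hypothesis on the tail of $L$ is sharp.

Theorem \ref{th:jd} gives the plateau under joint decoding at a common rate. Depending on $L$, it equals $C$, is finite and larger than $C$, or is infinite.

The main proof rests on a bound for the total rate of a group of links that holds for every configuration. That bounded attenuation limits the throughput of a bounded region is familiar from ad hoc networks \cite{DT04}. The difficulty here lies in arbitrarily long links. We handle them with the midpoint device of Minty \cite{Minty62} and a monotonicity property of parallel sets that goes back to Kneser \cite{Kneser51}.

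Sections \ref{sec:model} and \ref{sec:metrics} set up the model and the metrics. Section \ref{sec:analysis} states the results, Section \ref{sec:cases} applies them, and Section \ref{sec:concl} concludes. The longer proofs are in the appendices.

\textit{\textbf{Notation}}: $B_r$ is the closed disk of radius $r$ about the origin, $\Phi(B)$ is the number of points of $\Phi$ in $B$, $t_+=\max(t,0)$, and $\PP^0,\E^0$ denote Palm probability and expectation.

\section{System Model}\label{sec:model}
A \emph{layout} is a stationary simple point process $\Phi$ on $\mathbb{R}^2$ that has intensity one and is almost surely (a.s.) non-empty. At density $\lambda$, the BSs are at $\Phi_\lambda=\lambda^{-1/2}\Phi$, and all of them transmit. If $\Phi$ is a PPP, this is the network of \cite{AAB19}. A BS $x$ serves users in its closed Voronoi cell $V(x)$. We list the BSs as $x_0,x_1,\dots$ in order of their distances $r_0\le r_1\le\cdots$ from the origin. Note that $r_0\to0$ a.s. as $\lambda\to\infty$.

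\textbf{Propagation Model.} We use the class of path losses introduced in \cite{AAB19}.

\begin{definition}\label{def:L}(Feasible path loss)
A measurable function $L:[0,\infty)\to[0,L_0]$ is feasible if $L(0)=\lim_{r\downarrow0}L(r)=L_0<\infty$ and $0<\gamma<\infty$.
\end{definition}

Continuity at zero is not listed in \cite[Definition 1]{AAB19}, but it is used in Appendix A there. It is needed, since raising the single value $L(0)$ changes $C$ but not the ASE. Throughout, $L$ is feasible and $m=2\pi\gamma=\int_{\mathbb{R}^2}L(|y|)dy$. Thus $C\ln2=L_0/m$.

\textbf{SINR.} The signal-to-interference-plus-noise ratio (SINR) of a user at $y$ served by $x$ is
\[
\SINR(x,y)=\frac{h_xL(|x-y|)}{N_0+\sum_{x'\in\Phi_\lambda\setminus\{x\}}h_{x'}L(|x'-y|)}.
\]
Here $N_0>0$ is the noise power. The fading gains seen by the user are independent copies of an arbitrary variable $h\ge0$ with mean one, and they are independent of all locations. With $\E_h$ the average over fading, let
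\[
R(x,y)=\E_h[\ln(1+\SINR(x,y))],\qquad R^+(x,y)=\E_h[\SINR(x,y)].
\]

\section{Throughput Performance Metrics}\label{sec:metrics}
The first metric is the average ASE of \cite[Definition 2]{AAB19}.

\begin{definition}(Fixed-user ASE)
$\mathcal{E}(\lambda)=\lambda\,\E[R(x_0,0)]/\ln2$.
\end{definition}

The second adds up the rates of the links that are actually active, as in \cite{AG99}. A \emph{scheduler} assigns, for each $\lambda$, a user $u(x)\in V(x)$ to each $x\in\Phi_\lambda$. We require only that the process of BSs marked by $u(x)-x$ be stationary and independent of the fading. The user may be uniform in the cell, or may be placed adversarially with knowledge of all locations.

\begin{definition}(Sum-rate ASE)
\[
\mathcal{S}(\lambda)=\frac1{\ln2}\,\E\Big[\sum_{x\in\Phi_\lambda\cap[0,1)^2}R(x,u(x))\Big].
\]
\end{definition}

The \emph{constrained} version of either metric replaces $\ln(1+\SINR)$ by zero when the SINR is below a threshold $\theta_0>0$.

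The third metric lets the user at the origin decode interferers. For a set $T$ of indices, let $P(T)=\sum_{j\in T}h_{x_j}L(r_j)$.

\begin{definition}(Joint-decoding ASE)
With $S$ ranging over finite sets of indices,
\begin{equation}\label{eq:J}
\mathcal{J}(\lambda)=\lambda\sup_{S\ni0}\ \min_{\emptyset\ne T\subseteq S}\ \frac1{|T|}\,\E_h\Big[\log_2\Big(1+\frac{P(T)}{N_0+P(S^c)}\Big)\Big].
\end{equation}
\end{definition}

Here all BSs use one common rate. The user decodes the BSs in $S$ as a multiple access channel and treats the others as noise. For constant gains and finitely many transmitters, this rule is optimal for Gaussian point-to-point codes \cite[Theorem 1]{BET11}. Formula \eqref{eq:J} is its version for fast fading known at the receiver. It is a random variable that depends on $\Phi$.

\section{Performance Analysis}\label{sec:analysis}
We begin by eliminating the fading. The next lemma bounds the rate in terms of mean powers alone, uniformly over all geometries.

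\begin{lemma}\label{lem:g}
There are non-increasing functions $g_\pm:[0,\infty)\to(0,1/N_0]$, depending only on $L_0$, $N_0$, and the law of $h$, such that $Ag_\pm(A)\to1$ as $A\to\infty$ and the following holds. Let $w_0,w_1,\dots\in[0,L_0]$ and the copies $h_0,h_1,\dots$ of $h$ be mutually independent. Let $I=\sum_{j\ge1}h_jw_j$ and $A=\E[I]<\infty$. Then $\E[1/(N_0+I)]\le g_+(A)$, and
\[
\E[w_0]\,g_-(A)\le\E\Big[\ln\Big(1+\frac{h_0w_0}{N_0+I}\Big)\Big]\le\E\Big[\frac{h_0w_0}{N_0+I}\Big]\le\E[w_0]\,g_+(A).
\]
\end{lemma}
\begin{proof}See Appendix \ref{app:g}.\end{proof}

In particular, for each $c\in(0,1]$,
\begin{equation}\label{eq:K}
K(c):=\sup_{n\ge0}\,(n+1)L_0\,g_+\big(cL_0(n-1)_+\big)<\infty.
\end{equation}

Let $\xi$ be the conditional mean of $\Phi([0,1)^2)$ given the translation-invariant events. Then $\E[\xi]=1$, and $\xi=1$ if $\Phi$ is ergodic. Also $\xi>0$ a.s., because $\Phi$ has no points on the invariant event $\{\xi=0\}$. The spatial ergodic theorem \cite[Sec.~12.2]{DVJ08} says that $\Phi(tW)/\mathrm{area}(tW)\to\xi$ a.s. and in mean as $t\to\infty$, when $W$ is a disk or a rectangle centered at the origin.

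\begin{lemma}\label{lem:erg}
For every layout and every integrable $f$ on $\mathbb{R}^2$, $\lambda^{-1}\sum_{x\in\Phi_\lambda}f(x)\to\xi\int f$ in mean as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
By stationarity and the invariance of $\xi$, the convergence in mean above holds for rectangles in any position. This proves the claim for step functions, which are dense among integrable functions. By Campbell's formula, changing $f$ to $\tilde f$ changes either side by at most $\int|f-\tilde f|$ in mean.
\end{proof}

Consider the following condition on the layout:
\begin{equation}\tag{H}
\lim_{\lambda\to\infty}\E\Big[\frac{\pi\lambda}{1+\Phi_\lambda(B_1)}\Big]=1.
\end{equation}
For the PPP the expectation equals $1-e^{-\pi\lambda}$, so (H) holds.

\begin{theorem}\label{th:fixed}
If the layout satisfies (H), then $\mathcal{E}(\lambda)\to C$ as $\lambda\to\infty$, for every feasible $L$, every fading law, and every $N_0>0$. Among layouts with $\PP(\Phi_\lambda(B_1)=0)=o(1/\lambda)$, (H) is also necessary for this conclusion.
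\end{theorem}
\begin{proof}
Lemmas \ref{lem:g} and \ref{lem:erg} give convergence in probability, and the BSs near the user supply the domination. The details are in Appendix \ref{app:fixed}.
\end{proof}

Some condition on the layout is unavoidable here. If $\Phi$ is a PPP whose intensity is $1/2$ or $3/2$ with equal probability, then Theorem \ref{th:fixed} applied to each case gives $\mathcal{E}(\lambda)\to4C/3$. The reason is that a fixed user gives too much weight to large cells. The sum-rate ASE has no such bias. For it, we need only a condition on the path loss:
\begin{equation}\tag{Q}
L>0\ \text{everywhere},\qquad\liminf_{r\to\infty}\frac{L(r+r^{-3})}{L(r)}>0.
\end{equation}
The exponent comes from the following two geometric facts.

\begin{lemma}\label{lem:geo}
Let $a>0$.
\begin{enumerate}
\item Let $y\in V(x)$ and $y'\in V(x')$, with $|y-x|$ and $|y'-x'|$ in $(2a,4a]$. Let $z\in[x,y]$ and $z'\in[x',y']$ be at distance $a$ from $x$ and $x'$, respectively. Then
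\[
|y-x'|^2\le|y-x|^2+4|z-z'|^2.
\]
\item For every layout, every $\lambda$, and $0<\tau\le a/2$,
\[
\PP(|r_0-a|\le\tau)\le22\,\frac{\tau}{a}\,\PP(a/4<r_0\le a/2).
\]
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{app:geo}.\end{proof}

\begin{theorem}\label{th:univ}
Let $L$ be non-increasing and satisfy (Q). Then, for every layout, every scheduler, and every fading law,
\[
\lim_{\lambda\to\infty}\mathcal{S}(\lambda)=\frac{L_0}{2\pi\ln(2)\gamma}.
\]
Moreover, at all densities, $\mathcal{S}(\lambda)$ is bounded by a constant that depends only on $L$, $N_0$, and the fading law.
\end{theorem}
\begin{proof}
The short links that start in a small disk have a bounded total rate, and the local density cancels from its limit. Long links are grouped according to the points $z$ of Lemma \ref{lem:geo}. The first part of that lemma bounds the total rate of a group, and the second part shows that groups are rare. The full argument is in Appendix \ref{app:univ}.
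\end{proof}

For faster decay, the geometry of the network does matter.

\begin{theorem}\label{th:sharp}
Assume one of the following:
\begin{enumerate}
\item $L(r)e^{Mr^4}\to0$ as $r\to\infty$, for every $M$.
\item $L$ is positive and non-increasing, $\ln L$ is concave on some half-line, and (Q) fails.
\end{enumerate}
Then, for every fading law and every $N_0>0$, there are an ergodic layout and a scheduler with $\limsup_{\lambda\to\infty}\mathcal{S}(\lambda)=\infty$.
\end{theorem}
\begin{proof}
Dense parallel rows of BSs that serve distant users achieve an arbitrarily large ASE. Appendix \ref{app:sharp} plants rare patches of such rows at a sequence of scales.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $L$ be positive and non-increasing, with $\ln L$ convex or concave on some half-line. Then $\mathcal{S}(\lambda)\to C$ for all layouts and schedulers if and only if (Q) holds.
\end{corollary}
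\begin{proof}
A convex non-increasing function has bounded slope near infinity, so (Q) always holds in the convex case. Now apply Theorems \ref{th:univ} and \ref{th:sharp}.
\end{proof}

The collapse proved in \cite[Theorem 2]{AAB19} holds in the same generality.

\begin{corollary}
Let $\theta_0>0$. Under (H), the constrained version of $\mathcal{E}(\lambda)$ tends to zero. Under the hypotheses of Theorem \ref{th:univ}, so does that of $\mathcal{S}(\lambda)$.
\end{corollary}
\begin{proof}
Every bound used to prove convergence in Appendices \ref{app:fixed} and \ref{app:univ} holds for $R^+$ as well as for $R$. Hence either metric tends to zero when $R$ is replaced by $R^+-R$. The function $\ln(1+s)/s$ is decreasing and below one. So there is a constant $c$ with $\ln(1+s)\le c\,(s-\ln(1+s))$ for all $s\ge\theta_0$, and the claim follows.
\end{proof}

We turn to joint decoding. Put $\ell(s)=L(\sqrt{s/\pi})$ and $G(v)=\int_v^\infty\ell(s)ds$. Thus $G(v)$ is the integral of the path loss outside a disk of area $v$, and $G(0)=m$.

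\begin{theorem}\label{th:jd}
For every ergodic layout, every non-increasing feasible $L$, and every fading law, a.s.
\[
\lim_{\lambda\to\infty}\mathcal{J}(\lambda)=C_J:=\sup_{v>0}\frac1v\log_2\frac{m}{G(v)}\in(0,\infty].
\]
\end{theorem}
\begin{proof}
The best set $S$ consists of the $k$ nearest BSs for some $k$, and $v$ plays the role of $k/\lambda$. See Appendix \ref{app:jd}.
\end{proof}

\begin{corollary}\label{cor:jd}
Always $C_J\ge C$. If $\ell$ is log-convex, then $C_J=C$. If $L(r)=L_0-o(r^2)$ as $r\to0$, then $C_J>C$.
\end{corollary}
\begin{proof}
Letting $v\to0$ gives $C_J\ge C$. If $\ell$ is log-convex, then $L_0\ell(v+s)\ge\ell(v)\ell(s)$. Integrating over $s$ gives $\ell(v)/G(v)\le L_0/m$, and integrating over $v$ gives $\ln(m/G(v))\le vL_0/m$. In the last case, $G(v)=m-L_0v+o(v^2)$. Hence $\ln(m/G(v))=vL_0/m+\frac12(vL_0/m)^2+o(v^2)$, which exceeds $vL_0/m$ for small $v$.
\end{proof}

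\section{Case Studies}\label{sec:cases}
\begin{table}[t]
\centering
\caption{Path loss models ($\eta>2$ and $c,\alpha,\beta>0$). Theorem \ref{th:fixed} applies to every row.}
\label{tab}
\begin{tabular}{|l|c|c|c|}\hline
$L(r)$&Moment condition of \cite{AAB19}&$\mathcal{S}\to C$ for all layouts and schedulers&Joint decoding\\\hline
$\min(c,r^{-\eta})$, $(c+r^\eta)^{-1}$&holds&yes&$C<C_J<\infty$\\\hline
$(c+r)^{-\eta}$, $(c^2+r^2)^{-\eta/2}$&holds&yes&$C_J=C$\\\hline
$e^{-\alpha r^\beta}$, $\beta\le2$&holds&yes&$C_J=C$\\\hline
$e^{-\alpha r^\beta}$, $2<\beta\le4$&fails&yes&$C_J=\infty$\\\hline
$e^{-\alpha r^\beta}$, $\beta>4$&fails&no&$C_J=\infty$\\\hline
Non-increasing, bounded support&fails&no&$C_J=\infty$\\\hline
\end{tabular}
\end{table}

\subsection{Single-slope and multi-slope models}
A positive $L$ with $-L'(r)/L(r)=O(r^3)$ at infinity satisfies (Q). So Theorem \ref{th:univ} covers every feasible non-increasing model with a power-law tail. For these models $\ln(1/G(v))=O(\ln v)$ at infinity, so $C_J$ is finite. Corollary \ref{cor:jd} then gives the first two rows of Table \ref{tab}. As an example, for $L(r)=\min(1,r^{-4})$ the supremum is attained at $v=\pi e/2$, and $C_J=(4/e)C\approx1.47\,C$.

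\subsection{Stretched exponential and finite-range models}
Let $\mathcal{I}$ be the interference in a PPP of density $\lambda$. Conditioning on an empty disk of area $v$ and using Jensen's inequality gives $\E[\mathcal{I}^{-2}]\ge e^{-\lambda v}(\lambda G(v))^{-2}$. If $L(r)=e^{-\alpha r^\beta}$ with $\beta>2$, or if $L$ has bounded support, then $G$ decays faster than every exponential. The hypothesis of \cite[Theorem 1]{AAB19} then fails at every density, and $C_J=\infty$. Theorem \ref{th:fixed} is therefore strictly stronger even for the PPP. For $\beta\le2$, $\ell$ is log-convex. Condition (Q) holds exactly when $\beta\le4$.

\subsection{Random link states}
Suppose that, given $\Phi$, the large-scale gains of the links are independent variables in $[0,L_0]$, as in line-of-sight models. Suppose also that the mean gain at distance $r$ is a feasible function $L(r)$. Since Lemma \ref{lem:g} allows random $w_j$, Theorem \ref{th:fixed} and its proof apply unchanged, with $R$ also averaged over the link states.

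\subsection{Non-Poisson layouts}
Theorem \ref{th:univ} requires no check of the layout, so we discuss (H). Let $N=\Phi_\lambda(B_1)$. By Jensen's inequality, the lower limit in (H) is always at least one. If $N$ is a sum of independent Bernoulli variables, then
\[
\E\Big[\frac1{1+N}\Big]=\int_0^1\E[s^N]\,ds\le\int_0^1e^{-(1-s)\E[N]}ds\le\frac1{\E[N]}.
\]
Counts of determinantal processes with Hermitian, locally trace-class kernels have this form \cite{HKPV06}. These layouts, including the Ginibre process, therefore satisfy (H).

By bounded convergence, (H) also holds for any ergodic layout with $\PP(N\le\epsilon\lambda)=o(1/\lambda)$ for some $\epsilon>0$. This covers uniformly shifted lattices. It also covers the Thomas and Mat\'ern cluster processes, since choosing one point from each non-empty cluster yields a PPP.

\section{Conclusion}\label{sec:concl}
For non-increasing path losses that satisfy (Q), no stationary deployment and no location-based scheduler changes the limit of the sum rate per unit area. For regular tails, (Q) is the exact boundary of this statement. With power-law tails, joint decoding at a common rate raises the plateau by at most a constant factor. We have not characterized universality for irregular tails that fall under neither Theorem \ref{th:univ} nor Theorem \ref{th:sharp}. Scheduling based on the fading, power control, unequal rates under joint decoding, and BS cooperation are also outside our model.

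\appendices
\section{Proof of Lemma \ref{lem:g}}\label{app:g}
Let $\psi(t)=\E[1-e^{-tL_0h}]/L_0$. This function is non-decreasing, and $\psi(t)/t\to1$ as $t\downarrow0$. Define
\[
g_+(A)=\int_0^\infty e^{-N_0t-A\psi(t)}dt,\qquad g_-(A)=\frac1{L_0}\E\Big[\ln\Big(1+\frac{hL_0}{N_0+A}\Big)\Big].
\]
Both are positive, non-increasing, and at most $1/N_0$.

By concavity, $1-e^{-thw}\ge(w/L_0)(1-e^{-thL_0})$ for $w\in[0,L_0]$. Hence $\E[e^{-th_jw_j}]\le1-\psi(t)\E[w_j]\le e^{-\psi(t)\E[w_j]}$, and so $\E[e^{-tI}]\le e^{-A\psi(t)}$. As in \cite[Appendix C]{AAB19}, we write the negative moment through the Laplace transform:
\[
\E\Big[\frac1{N_0+I}\Big]=\int_0^\infty e^{-N_0t}\,\E[e^{-tI}]\,dt\le g_+(A).
\]
Together with independence and $\ln(1+s)\le s$, this gives the upper bounds. For the lower bound, $\ln(1+h_0w_0/(N_0+I))$ is convex in $I$, so Jensen's inequality lets us replace $I$ by $A$. The result is concave in $w_0$ and vanishes at $w_0=0$. It is therefore at least $w_0/L_0$ times its value at $w_0=L_0$.

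Dominated convergence gives $Ag_-(A)\to1$. Since $\psi(t)\le t$, we have $g_+(A)\ge1/(N_0+A)$. Given $\epsilon\in(0,1)$, choose $t_0>0$ with $\psi(t)\ge(1-\epsilon)t$ on $[0,t_0]$. Then
\[
g_+(A)\le\frac1{(1-\epsilon)A}+\frac{e^{-A\psi(t_0)}}{N_0},
\]
so $Ag_+(A)\to1$.

\section{Proof of Theorem \ref{th:fixed}}\label{app:fixed}
Assume (H), and let $X_\lambda=\pi\lambda/(1+\Phi_\lambda(B_1))$. Then $X_\lambda\to1/\xi$ a.s., and Fatou's lemma gives $\E[1/\xi]\le1$. Thus $\E[\xi+1/\xi]\le2$, which forces $\xi=1$ a.s. From $|X_\lambda-1|=X_\lambda-1+2(1-X_\lambda)_+$, we conclude that $X_\lambda\to1$ in mean.

Let $A=\sum_{j\ge1}L(r_j)$. By Lemma \ref{lem:g}, applied given $\Phi$,
\[
\lambda L(r_0)g_-(A)\le\lambda R(x_0,0)\le\lambda R^+(x_0,0)\le\lambda L(r_0)g_+(A).
\]
Lemma \ref{lem:erg} gives $A/\lambda\to m$ in probability, and $L(r_0)\to L_0$ a.s. So both ends tend to $L_0/m$ in probability.

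Choose $\delta>0$ with $L\ge L_0/2$ on $[0,\delta]$, and let $N=\Phi_\lambda(B_\delta)=\Phi_{\lambda\delta^2}(B_1)$. Then $A\ge(N-1)_+L_0/2$, and \eqref{eq:K} gives
\[
\lambda L(r_0)g_+(A)\le\frac{K(1/2)\,\lambda}{1+N}=\frac{K(1/2)}{\pi\delta^2}X_{\lambda\delta^2}.
\]
The right side converges in mean, so it is uniformly integrable along every sequence $\lambda\to\infty$. Hence $\lambda\E[R(x_0,0)]\to L_0/m=C\ln2$.

For necessity, let $L$ be the indicator of $[0,1]$, $h=1$, and $N_0=1$. With $N=\Phi_\lambda(B_1)$, the rate is $\ln(1+1/N)\ge1/(1+N)$ when $N\ge1$. Therefore
\[
\frac{\pi\lambda}{1+\pi\lambda}\le\E[X_\lambda]\le\pi\ln(2)\,\mathcal{E}(\lambda)+\pi\lambda\,\PP(N=0),
\]
where the first step is Jensen's inequality. Here $C=1/(\pi\ln2)$, so both ends tend to one.

\section{Proof of Lemma \ref{lem:geo}}\label{app:geo}
1) Write $y=x+re$ with $|e|=1$. Let $w=2z-x=x+2ae$ and $w'=2z'-x'$. Voronoi cells are convex, so $w\in V(x)$ and $w'\in V(x')$. Hence
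\[
\Delta=|w-x'|^2-|w-x|^2\ge0,\qquad\Delta'=|w'-x|^2-|w'-x'|^2\ge0.
\]
Expanding the squares and using $4\langle p,q\rangle\le|p+q|^2$, we get
\[
\Delta\le\Delta+\Delta'=2\langle w-w',x-x'\rangle\le\tfrac12|(w+x)-(w'+x')|^2=2|z-z'|^2.
\]
The function $f(t)=|x+te-x'|^2-t^2$ is affine with $f(0)\ge0$, so $f(t)/t$ is non-increasing. Since $2a<r\le4a$ and $f(2a)=\Delta\ge0$, we obtain $f(r)\le2\Delta\le4|z-z'|^2$. This is the claim.

2) The Voronoi inversion formula \cite[Ch.~9]{LP17} gives, for an interval $J$,
\[
\PP(r_0\in J)=\lambda\,\E^0\big[\mathrm{area}\{y\in V(0):|y|\in J\}\big]=\int_Js\,\omega(s)\,ds.
\]
Here $\omega(s)/\lambda$ is the mean angular measure of the unit vectors $e$ with $se\in V(0)$. Since $V(0)$ is convex and contains the origin, $\omega$ is non-increasing. Thus
\[
\PP(|r_0-a|\le\tau)\le2a\tau\,\omega(a/2),\qquad\PP(a/4<r_0\le a/2)\ge\tfrac3{32}a^2\omega(a/2).
\]
The claim follows because $64/3<22$.

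\section{Proof of Theorem \ref{th:univ}}\label{app:univ}
Fix $\delta>0$. Call the link of $x$ \emph{short} if $|u(x)-x|\le\delta$, and \emph{long} otherwise. Split $\ln(2)\mathcal{S}(\lambda)=S_{\rm short}+S_{\rm long}$ accordingly.

\emph{Step 1: Most links are short.} By Lemma \ref{lem:erg} and $\xi>0$, with probability tending to one, $\Phi_\lambda$ meets each of the four unit squares centered at $(\pm2,\pm2)$. In that case the convex hull of $\Phi$ contains $B_{\sqrt\lambda}$. So the hull is a.s. the whole plane. An unbounded cell would contain a ray and would confine $\Phi$ to a half-plane. Hence all cells are a.s. bounded.

Let $\varrho<\infty$ be the largest distance from the typical point of $\Phi$ to a point of its cell. The intensity of long links is at most $\lambda\PP^0(\varrho>\delta\sqrt\lambda)=o(\lambda)$. Let $N=\Phi_\lambda(B_\delta)$, and let $N'$ be the number of BSs in $B_\delta$ with short links. Then $\E[N-N']=o(\lambda)$. Thus $N/\lambda$ and $N'/\lambda$ both tend to $\xi\pi\delta^2$ in probability.

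\emph{Step 2: Short links.} Let $Z$ be the sum of $R(x,u(x))$ over these $N'$ BSs. By stationarity, $S_{\rm short}=\E[Z]/(\pi\delta^2)$. Each of their users lies in $B_{2\delta}$, so it is within distance $3\delta$ of at least $N-1$ interferers. Lemma \ref{lem:g} and \eqref{eq:K} give the deterministic bound
\begin{equation}\label{eq:Z}
Z\le K\big(L(3\delta)/L_0\big).
\end{equation}
Since $L$ is non-increasing, the fading-averaged interference at each of these users lies between
\[
A^-=\Big(\sum_{x\in\Phi_\lambda}L(|x|+2\delta)-L_0\Big)_+\quad\text{and}\quad A^+=\sum_{x\in\Phi_\lambda}L\big((|x|-2\delta)_+\big).
\]
By Lemma \ref{lem:erg}, $A^\pm/\lambda\to\xi m_\delta^\pm$ in probability, where
\[
m^-_\delta=2\pi\int_0^\infty(r-2\delta)_+L(r)dr,\qquad m^+_\delta=4\pi\delta^2L_0+2\pi\int_0^\infty(r+2\delta)L(r)dr.
\]
These constants are positive and finite, and they tend to $m$ as $\delta\to0$. Lemma \ref{lem:g} gives
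\[
N'L(\delta)g_-(A^+)\le Z\le NL_0g_+(A^-).
\]
As $\xi>0$, we have $A^\pm\to\infty$ in probability, and $\xi$ cancels from the ratios $N'/A^+$ and $N/A^-$. So the two ends tend in probability to the constants $\pi\delta^2L(\delta)/m_\delta^+$ and $\pi\delta^2L_0/m_\delta^-$. Because $Z$ is bounded by \eqref{eq:Z},
\begin{equation}\label{eq:short}
\frac{L(\delta)}{m_\delta^+}\le\liminf_{\lambda\to\infty}S_{\rm short}\le\limsup_{\lambda\to\infty}S_{\rm short}\le\frac{L_0}{m_\delta^-}.
\end{equation}

\emph{Step 3: Long links.} By (Q) and monotonicity, $c=\inf_{r\ge\delta}L(r+r^{-3})/L(r)$ lies in $(0,1]$. Let $b=\min(1/12,\delta^2/8)$. For $a\in\{\delta/2,\delta,2\delta,4\delta,\dots\}$, let $S_a$ be the contribution of the links with length in $(2a,4a]$, so that $S_{\rm long}=\sum_aS_a$.

Fix $a$ and put $\tau=b/a\le a/2$. The \emph{anchor} $z(x)$ of a link in this class is the point of $[x,u(x)]$ at distance $a$ from $x$. By Campbell's formula for stationary marked processes, moving each rate from $x$ to $z(x)$ preserves the mean rate per unit area. Thus
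\[
S_a=\frac1{\pi\tau^2}\,\E\Big[\sum_{x:\,z(x)\in B_\tau}R(x,u(x))\Big].
\]
Suppose that $n\ge1$ links of the class have their anchors in $B_\tau$. Let $x,x'$ be the BSs of two of them, and let $r=|u(x)-x|\le4a$. By the first part of Lemma \ref{lem:geo},
\[
|u(x)-x'|\le\sqrt{r^2+16\tau^2}\le r+\frac{8b^2}{a^2r}\le r+\frac{128b^2}{r^3}\le r+r^{-3}.
\]
So the user of $x$ has $n-1$ interferers with gain at least $cL(r)$. With $H=h_1+\dots+h_{n-1}$, Lemma \ref{lem:g} gives
\[
R(x,u(x))\le R^+(x,u(x))\le\E\Big[\frac{L(r)}{N_0+cL(r)H}\Big]\le\E\Big[\frac{L_0}{N_0+cL_0H}\Big]\le L_0g_+\big(cL_0(n-1)\big).
\]
By \eqref{eq:K}, the $n$ rates sum to at most $K(c)$, whatever the value of $n$.

An anchor lies in the cell of its BS, so its distance to $\Phi_\lambda$ is exactly $a$. Hence $n\ge1$ implies $|r_0-a|\le\tau$. By the second part of Lemma \ref{lem:geo},
\[
S_a\le\frac{K(c)}{\pi\tau^2}\,\PP(|r_0-a|\le\tau)\le\frac{22K(c)}{\pi b}\,\PP(a/4<r_0\le a/2).
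\]
The intervals $(a/4,a/2]$ partition $(\delta/8,\infty)$. Therefore
\begin{equation}\label{eq:long}
S_{\rm long}\le\frac{22K(c)}{\pi b}\,\PP(r_0>\delta/8),
\end{equation}
which tends to zero as $\lambda\to\infty$.

Combining \eqref{eq:short} with \eqref{eq:long} and then letting $\delta\to0$ proves the limit. The uniform bound follows from \eqref{eq:Z} and \eqref{eq:long} with $\delta=1$.

\section{Proof of Theorem \ref{th:sharp}}\label{app:sharp}
\emph{Step 1: A point of steep decay.} We claim that for every large $M$ there is $d>0$ with
\begin{equation}\label{eq:steep}
Md^4\ge1,\qquad L(d)>0,\qquad L(s)\le2L(d)e^{-Md^3(s-d)}\quad\text{for all }s\ge d.
\end{equation}
In case 1), fix $\delta>0$ with $L(\delta)>0$, and let $M\ge\delta^{-4}$. The function $L(s)e^{Ms^4}$ is bounded on $[\delta,\infty)$. Choose $d\ge\delta$ where it is at least half of its supremum, and use $s^4-d^4\ge d^3(s-d)$.

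In case 2), $\phi=-\ln L$ is convex on some $[t_0,\infty)$ with $t_0\ge1$. Let $M\ge1$. Since (Q) fails, some $t\ge t_0$ satisfies $\phi(t+t^{-3})-\phi(t)\ge8M$. Put $d=t+t^{-3}\le2t$. By convexity, $\phi(s)-\phi(d)\ge8Mt^3(s-d)\ge Md^3(s-d)$ for $s\ge d$.

\emph{Step 2: Parallel rows.} The grid $\Gamma=\frac1n\mathbb{Z}\times3d\,\mathbb{Z}$ has density $\mu=n/(3d)$. Let $x\in\Gamma$ serve a user at $x+(0,d)$. The distances from this user to the grid points are $d(v_i^2+q_j^2)^{1/2}\ge d$, where $v_i=i/(nd)$, $q_j=|3j-1|$, and $i,j\in\mathbb{Z}$. For $q\ge1$,
\[
\sqrt{v^2+q^2}-1\ge\tfrac12(q-1)+\tfrac12\big(\sqrt{v^2+1}-1\big)\ge\tfrac12(q-1)+\tfrac16\min(v^2,|v|).
\]
Let $\kappa=Md^4\ge1$. By \eqref{eq:steep}, the mean power that the user receives from the whole grid is at most
\[
2L(d)\sum_je^{-(q_j-1)/2}\sum_ie^{-\kappa\min(v_i^2,|v_i|)/6}\le c_1L(d)\Big(1+\frac{\mu}{\sqrt M}\Big)=:A,
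\]
where $c_1$ is an absolute constant. Here we bounded the sum over $i$ by $1+nd(\sqrt{6\pi/\kappa}+12/\kappa)$, by comparison with an integral, and used $nd/\sqrt\kappa=3\mu/\sqrt M$.

Call the link \emph{good} if its interferers are a subset of the grid, together with other BSs whose mean powers at the user sum to at most one. By Lemma \ref{lem:g}, a good link has rate at least $L(d)g_-(A+1)$. Moreover, $\mu L(d)g_-(A+1)\to\sqrt M/c_1$ as $n\to\infty$. So for each $k\ge1$ we can choose a length $d_k$ and a grid $\Gamma_k$, of density $\mu_k$, whose good links have rate at least $4^k/\mu_k$.

\emph{Step 3: An ergodic layout.} Choose a strictly increasing sequence $\lambda_k\ge\max(k,\mu_k)$. The grid $\Gamma_k'=\sqrt{\lambda_k}\,\Gamma_k$ has density $\mu_k/\lambda_k\le1$. Choose increasing radii $D_k\ge4\sqrt{\lambda_k}\,d_k$ so large that
\begin{equation}\label{eq:D}
\Gamma_k'(B_{D_k})\le2\pi D_k^2,\qquad\Gamma_k'(B_{D_k/2})\ge\frac{\pi D_k^2\mu_k}{8\lambda_k},\qquad\int_{|y|\ge D_k/4}L\Big(\frac{|y|}{\sqrt{\lambda_k}}\Big)dy\le\frac14.
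\end{equation}
Let the \emph{centers of type $k$} form independent PPPs of intensities $2^{-k}/(\pi D_k^2)$. A center $p$ of type $k$ owns the disk $p+B_{D_k}$ and proposes the points $p+(\Gamma_k'\cap B_{D_k})$. By \eqref{eq:D}, the proposed points have total intensity at most $2$.

Delete a proposed point of type $k$ if it lies in the disk of another center of type at least $k$. The remaining points form a simple stationary process $\Psi$. It is ergodic, being a translation-covariant function of an independently marked PPP.

Call a center of type $k$ \emph{isolated} if its disk meets no other disk of type at least $k$. By Slivnyak's theorem, this has Palm probability
\[
\exp\Big(-\sum_{j\ge k}2^{-j}(D_j+D_k)^2/D_j^2\Big)\ge e^{-4}.
\]
Inside the disk of an isolated center, $\Psi$ consists exactly of the points proposed by that center. In particular, $\Psi$ has an intensity $\nu\in(0,2]$, and by ergodicity it is a.s. non-empty. So $\Phi=\sqrt\nu\,\Psi$ is an ergodic layout, and $\Phi_{\nu\lambda_k}=\lambda_k^{-1/2}\Psi$.

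At density $\nu\lambda_k$, schedule $u(x)=x+(0,d_k)$ whenever this point lies in $V(x)$. In all other cases let $u(x)=x$.

Measure distances in the units of $\Psi$, and consider a grid point within $D_k/2$ of an isolated center of type $k$. Its intended user is at distance $\sqrt{\lambda_k}\,d_k\le D_k/4$ from it, and at distance at least $D_k/4$ from every point outside the disk. So this user is scheduled.

Given isolation, the other centers form the original PPPs restricted to smaller sets. Their proposed points therefore have mean measure at most twice the Lebesgue measure. By \eqref{eq:D}, the power that the user receives from outside the disk has conditional expectation at most $1/2$. By Markov's inequality, the link is good with conditional probability at least $1/2$. The Mecke formula now gives
\[
\ln(2)\,\mathcal{S}(\nu\lambda_k)\ge\lambda_k\cdot\frac{2^{-k}}{\pi D_k^2}\cdot\frac{\pi D_k^2\mu_k}{8\lambda_k}\cdot\frac{e^{-4}}2\cdot\frac{4^k}{\mu_k}=\frac{2^k}{16e^4}\to\infty,
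\]
where the first factor accounts for the change of scale.

\section{Proof of Theorem \ref{th:jd}}\label{app:jd}
\emph{Step 1: Tail sums.} The numbers $\sigma_j=\pi\lambda r_j^2$ do not depend on $\lambda$. By the ergodic theorem, $\sigma_j/j\to1$ a.s. Fix such a realization. For each $\epsilon\in(0,1)$, there is $J$ with $(1-\epsilon)j-J\le\sigma_j\le(1+\epsilon)j+J$ for all $j$.

Let $A_k=\sum_{j\ge k}L(r_j)=\sum_{j\ge k}\ell(\sigma_j/\lambda)$. Set $\ell=L_0$ on the negative axis, and extend $G$ accordingly. Since $\ell$ is non-increasing, comparison with integrals gives
\begin{equation}\label{eq:A}
\frac\lambda{1+\epsilon}G(v_k)\le A_k\le\frac\lambda{1-\epsilon}G\Big(\frac{(1-\epsilon)(k-1)-J}\lambda\Big),\qquad v_k:=\frac{(1+\epsilon)k+J}\lambda.
\end{equation}
As $G$ is continuous and $\epsilon$ is arbitrary, $A_{\lceil v\lambda\rceil}/\lambda\to G(v)$ for every $v\ge0$.

\emph{Step 2: The best decoding set.} The restriction to the strongest transmitters follows the computation of the symmetric rate in \cite{BET11}. Let $F(S)=\E_h[\ln(N_0+P(S^c))]$ and $F_k=F(\{0,\dots,k-1\})$. The expectation in \eqref{eq:J} equals $(F(S\setminus T)-F(S))/\ln2$. Since $L(r_j)$ is non-increasing in $j$ and the fading gains are independent with a common law, $F(S)\ge F_{|S|}$. We claim that
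\begin{equation}\label{eq:rho}
\frac{\ln(2)\,\mathcal{J}(\lambda)}\lambda=\rho:=\max_{k\ge1}\frac{F_0-F_k}k.
\end{equation}
The maximum exists because $\ln N_0\le F_k\le F_0<\infty$. Taking $T=S$ in \eqref{eq:J} shows that the left side is at most $\rho$. Conversely, let $k$ attain the maximum, and let $S=\{0,\dots,k-1\}$. For $T\subseteq S$ of size $t\ge1$,
\[
F(S\setminus T)-F(S)\ge(F_0-F_k)-(F_0-F_{k-t})\ge k\rho-(k-t)\rho=t\rho.
\]
This proves \eqref{eq:rho}. Jensen's inequality and Lemma \ref{lem:g} also give
\begin{equation}\label{eq:F}
-\ln g_+(A_k)\le F_k\le\ln(N_0+A_k).
\end{equation}
It remains to show that $\lambda\rho\to\Lambda:=C_J\ln2$.

\emph{Step 3: Lower bound.} Fix $v>0$ and let $k=\lceil v\lambda\rceil$. By \eqref{eq:F} and Step 1,
\[
F_0-F_k\ge-\ln\big(g_+(A_0)(N_0+A_k)\big)\to\ln\frac m{G(v)},
\]
where the limit is $+\infty$ if $G(v)=0$. Hence $\liminf\lambda\rho\ge\Lambda$.

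\emph{Step 4: Upper bound.} We may assume $\Lambda<\infty$, so that $G(v)\ge me^{-\Lambda v}$ for $v\ge0$. Fix $\eta>0$ and $\epsilon\in(0,1)$. For $1\le k\le\eta\lambda$, the bound $\ln(1+s)\le s$ and Lemma \ref{lem:g} give
\[
\frac\lambda k(F_0-F_k)\le\lambda L_0\,g_+\big(A_{\lceil\eta\lambda\rceil}\big)\to\frac{L_0}{G(\eta)}.
\]
For $k>\eta\lambda$, put $a_k=\lambda me^{-\Lambda v_k}/(1+\epsilon)$. By \eqref{eq:A}, $a_k\le A_k$. So \eqref{eq:F} and the monotonicity of $g_+$ yield
\[
F_0-F_k\le\ln\frac{(1+\epsilon)(N_0+A_0)}{\lambda m}+\Lambda v_k+\ln\big(a_kg_+(a_k)\big).
\]
Multiply by $\lambda/k<1/\eta$. Uniformly in $k>\eta\lambda$, the first term is then at most $\epsilon/\eta+o(1)$, and the second is at most $(1+\epsilon)\Lambda+o(1)$.

The third term is at most $o(1)$, also uniformly. Indeed, for $k\le\lambda\sqrt{\ln\lambda}$ we have $a_k\to\infty$ uniformly, so $a_kg_+(a_k)\to1$. For larger $k$, we have $\lambda/k\le1/\sqrt{\ln\lambda}$, while $\sup_aag_+(a)<\infty$. Therefore
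\[
\limsup_{\lambda\to\infty}\lambda\rho\le\max\Big\{\frac{L_0}{G(\eta)},\ (1+\epsilon)\Lambda+\frac\epsilon\eta\Big\}.
\]
Let $\epsilon\to0$ and then $\eta\to0$. Since $L_0/m=\lim_{v\downarrow0}v^{-1}\ln(m/G(v))\le\Lambda$, the right side tends to $\Lambda$. This completes the proof.

\end{document}
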